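# The exact risk exponent for parameter transmission over the white Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper determines how fast the $\alpha$-th moment of the estimation error can decay when a parameter is sent through white Gaussian noise by a signal of bounded energy. The exponent was known for a scalar parameter and $\alpha\ge2$. The main features of the results are:

1. The exponent is found for every $\alpha>0$ and every dimension $p$. This covers the mean absolute error of a scalar and the mean square error of a vector.
2. The signal is subject only to the energy constraint.
3. The bounds are nonasymptotic.
4. Quantization followed by orthogonal signalling attains the exponent. For $\alpha\le p$, every system that attains it has a threshold effect.

The results are applied to a parameter in the unit cube and to sources with a density.

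*Keywords:* modulation and estimation, exponential risk bounds, information density, threshold effect.

## 1 Introduction

A basic question of communication theory asks how accurately a real parameter can be conveyed through white Gaussian noise when the sender may use any signal of a given energy. It goes back to Kotelnikov (1959) and Shannon (1949). Linear modulation gives an error that is polynomially small in the energy. Nonlinear modulation can make it exponentially small, at the price of rare gross errors; see Wozencraft and Jacobs (1965) and Ibragimov and Khasminskii (1981). A simple system of this kind quantizes the parameter and assigns orthogonal signals to the cells. The problem is to decide whether any other system gives a better exponent for the $\alpha$-th moment of the error.

Lower bounds for the mean square error were obtained by Ziv and Zakai (1969) and Cohn (1970). Burnashev (1984) proved that the simple system is optimal for a scalar parameter and $\alpha\ge3$, and Burnashev (1985) reached $\alpha\ge2$. For $\alpha<2$ his bounds leave a gap; Weinberger and Merhav (2017) give an account of them. To our knowledge this gap has remained open.

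The open range contains the mean absolute error. It also contains the mean square error in every dimension $p\ge2$, which corresponds to the scalar power $2/p$; see Köken et al. (2017) for Gaussian sources. Merhav (2012) found the best exponent for the probability that the error exceeds one prescribed level. That result does not determine the moments, because the best system changes with the level.

This paper closes the gap for all $\alpha>0$ and all dimensions.

We now describe the model. After expansion in an orthonormal basis, the observation is
$$
Y=s(\theta)+Z,\qquad \|s(\theta)\|^2\le 2A .
\tag{1.1}
$$
Here $\theta\in\Theta\subset\mathbb R^p$, the *signal* $s:\Theta\to\ell_2$ is a Borel map, and $Z$ has independent standard normal coordinates. In engineering notation $A=E/N_0$. We write $|\cdot|$ for the maximum norm on $\mathbb R^p$ and $\mathcal B(x,\varepsilon)$ for its open balls. Another norm would change the risks only by constant factors. For $\alpha>0$ and a prior $\pi$, define
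$$
\mathcal R(A)=\inf_s\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbf E_\theta|\hat\theta-\theta|^\alpha,
\qquad
R(s,\pi)=\inf_{\hat\theta}\int\mathbf E_\theta|\hat\theta-\theta|^\alpha\,\pi(d\theta).
$$
For $\Theta=[0,1]^p$ we prove that $A^{-1}\log\mathcal R(A)\to-\mathfrak e(\alpha/p)$, where
$$
\mathfrak e(\kappa)=
\begin{cases}
\dfrac{\kappa}{(1+\sqrt\kappa)^2},&0<\kappa\le1,\\[2ex]
\dfrac{\kappa}{2(1+\kappa)},&\kappa\ge1 .
\end{cases}
\tag{1.2}
$$

One step of the proof draws on a scheme that Spokoiny (2009) developed for upper bounds on quasi maximum likelihood estimates. There a random field is normalized so that its exponential has mean one. It is bounded on small balls, and the local bounds are integrated over the centers of the balls, with a penalty paying for their volume. We use the integration over centers in Lemma 5.4. In our lower bound, a normalized exponential turns an attenuated observation into the true one, at a cost proportional to the information about $\theta$ inside a ball. The log-volume of the ball is subtracted from this information, and it offsets the gain from making a smaller error. The radius is selected by a penalized maximization.

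Several other ingredients have earlier sources. Passing to a worse channel is the sphere packing method in the form of Haroutunian (1968). Revealing the part of a message that precedes the first error follows Pinsker (1967); see also Sahai (2008). The stochastic representation of the information is due to Duncan (1970), and the posterior process we use is the stochastic localization of Eldan (2013). Combining a sphere packing bound with a bound for pairs parallels Shannon, Gallager and Berlekamp (1967). The upper bound on the risk is classical and is included for completeness.

Section 2 presents the main bounds and derives the exponent. Sections 3 and 4 apply them to the unit cube and to sources with a density. Section 5 proves the two general inequalities on which everything rests.

## 2 Exponential bounds for the risk

Let $\Theta$ be a Borel subset of $[0,1]^p$. Fix $d\in(0,p]$ and $\Lambda\ge1$, and put
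$$\kappa=\alpha/d .$$
Two conditions express that $\Theta$ has dimension $d$.

**(M)** *The probability measure $\pi$ on $\Theta$ satisfies $\pi(\mathcal B(x,\varepsilon))\le\Lambda\varepsilon^d$ for all $x\in\mathbb R^p$ and $\varepsilon>0$.*

**(N)** *For every $\varepsilon\in(0,1]$, the set $\Theta$ is covered by at most $\Lambda\varepsilon^{-d}$ balls of radius $\varepsilon$.*

We assume $A\ge2$ throughout. The letter $C$ denotes positive constants that depend only on $\alpha,p,d,\Lambda$, and on $\lambda$ where it occurs. They never depend on $A$, on the signal, or on its dimension.

For $\lambda\in(0,1)$, let $I(\lambda)$ be the mutual information between $\theta\sim\pi$ and the attenuated observation $\lambda s(\theta)+Z$. The usual capacity bound, recalled in Lemma 5.1, is
$$
0\le I(\lambda)\le\lambda^2A .
\tag{2.1}
$$
The main result says that a small risk requires this information to be neither too small nor too large. It is proved in Section 5.

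**Theorem 2.1.** *Assume (M). Let $s$ take values in $\mathbb R^n$ and satisfy $\|s\|^2\le2A$. Then for every $\lambda\in(0,1)$*
$$
-\log R(s,\pi)\le\max\Bigl\{\kappa,\frac{(1-\lambda)^2}{\lambda^2}\Bigr\}\,I(\lambda)+C\sqrt{A\log A}.
\tag{2.2}
$$
*Moreover,*
$$
-\log R(s,\pi)\le\frac A2-I(1/2)+C\sqrt{A\log A}.
\tag{2.3}
$$

### 2.1 The exact exponent

**Theorem 2.2.** *Under (M), every signal satisfying (1.1) has*
$$
R(s,\pi)\ge\exp\bigl\{-\mathfrak e(\kappa)A-C\sqrt{A\log A}\bigr\}.
\tag{2.4}
$$
*Under (N),*
$$
\mathcal R(A)\le(1+\Lambda)\exp\{-\mathfrak e(\kappa)A\}.
\tag{2.5}
$$

*Proof.* Let $s^{(n)}$ consist of the first $n$ coordinates of $s$. Estimates may be assumed to take values in $[0,1]^p$. For such an estimate, $\mathbf E[\hat\theta\mid Y_1,\dots,Y_n]\to\hat\theta$ almost surely under the joint law of $(\theta,Y)$. Hence
$$
R(s^{(n)},\pi)\downarrow R(s,\pi),
\tag{2.6}
$$
and it suffices to prove (2.4) for signals of finite dimension.

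If $\kappa\le1$, take $\lambda=1/(1+\sqrt\kappa)$. Then $(1-\lambda)^2/\lambda^2=\kappa$ and $\kappa\lambda^2=\mathfrak e(\kappa)$, so (2.1) and (2.2) give (2.4). If $\kappa\ge1$, add (2.2) with $\lambda=1/2$ to $\kappa$ times (2.3). The information cancels:
$$
-(1+\kappa)\log R(s,\pi)\le\kappa A/2+C\sqrt{A\log A}.
$$
This is again (2.4).

For (2.5), put $\varepsilon=e^{-\mathfrak e(\kappa)A/\alpha}$. Cover $\Theta$ by $K\le\Lambda e^{\mathfrak e(\kappa)A/\kappa}$ balls of radius $\varepsilon$ with centers in $[0,1]^p$. If the first ball containing $\theta$ has index $i$, send $\sqrt{2A}$ times the $i$-th basis vector. Estimate $\theta$ by the center whose index maximizes $Y_k$ over $k\le K$.

We bound the probability of a wrong index as in Gallager (1965). Let $L_k=\exp(\sqrt{2A}\,Y_k-A)$, $\varrho\in(0,1]$ and $t=1/(1+\varrho)$. The $L_k$ are independent, and
$$\mathbf E L_i^{-t\varrho}=\mathbf E L_k^t=e^{-At(1-t)},\qquad k\ne i .$$
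By Jensen's inequality, the probability of a wrong index is at most
$$
\mathbf E\Bigl(\sum_{k\ne i}L_k^t/L_i^t\Bigr)^{\varrho}\le K^\varrho e^{-A\varrho/(1+\varrho)}.
\tag{2.7}
$$
For $\varrho=\min\{1,\sqrt\kappa\}$ we have $\varrho/(1+\varrho)-\varrho\,\mathfrak e(\kappa)/\kappa=\mathfrak e(\kappa)$. Thus (2.7) is at most $\Lambda e^{-\mathfrak e(\kappa)A}$. A correct index gives a loss of at most $\varepsilon^\alpha$, and a wrong one a loss of at most $1$. This proves (2.5). ∎

### 2.2 Discussion

**The form of the exponent.** An error of size $e^{-r/d}$ contributes $e^{-\kappa r}$ to the loss. Locating $\theta$ to this accuracy uses $r$ nats of the information $I(\lambda)$. Section 5 shows that the noise can imitate an attenuation of what remains with probability about $e^{-a(I(\lambda)-r)}$, where $a=(1-\lambda)^2/\lambda^2$. If $a=\kappa$, the product of the two factors does not depend on $r$. A system then gains nothing by protecting coarse and fine digits differently.

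**Comparison with channel coding bounds.** Applying the converse to the coding theorem at each error level separately bounds the exponent by $\min\{\kappa/(1+\kappa),1/2\}$. For $\kappa=1$ this is $1/2$, whereas $\mathfrak e(1)=1/4$. The improvement comes from charging only for the information that is left inside the ball.

**What is not claimed.** We do not know whether the remainder $\sqrt{A\log A}$ can be reduced to $\log A$. The bound (2.4) also holds under a bandwidth constraint, but we do not claim that it is sharp there. Feedback is not considered.

## 3 A parameter in the unit cube

Let $\Theta=[0,1]^p$ and let $\pi$ be uniform. Then (M) and (N) hold with $d=p$ and $\Lambda=2^p$. The minimax risk dominates the Bayes risk, so Theorem 2.2 gives the following.

**Theorem 3.1.** *For all $\alpha>0$ and $p\ge1$,*
$$
\log\mathcal R(A)=-\mathfrak e(\alpha/p)\,A+O\bigl(\sqrt{A\log A}\bigr).
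$$
*The same expansion holds for $\log\inf_sR(s,\pi)$.*

**Example 3.1 (scalar parameter).** The mean absolute error has exponent $1/4$. The mean square error has exponent $1/3$, which recovers the theorem of Burnashev (1985).

**Example 3.2 (vector parameter).** For $p\ge2$ the mean square error has exponent $2/(\sqrt p+\sqrt2)^2$.

The orthogonal system fails abruptly when the signal is weaker than the one it was designed for. For $\alpha\le p$ this is a feature of every optimal system.

**Theorem 3.2.** *Let $\kappa=\alpha/p\le1$ and $\lambda_*=1/(1+\sqrt\kappa)$. Suppose that signals $s_A$ satisfy (1.1) and $\log R(s_A,\pi)=-\mathfrak e(\kappa)A+o(A)$. Then for every $\lambda\in(0,\lambda_*)$*
$$\log R(\lambda s_A,\pi)=o(A).$$
*This holds although the estimate may be redesigned for the attenuated signal.*

*Proof.* By (2.6), we may truncate $s_A$ to finitely many coordinates while at most doubling both risks. Then (2.2) gives
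$$
I(\lambda_*)\ge\lambda_*^2A-o(A).
\tag{3.1}
$$
Suppose that $R(\lambda s_A,\pi)<e^{-cA}$ for some $c>0$ along a sequence $A\to\infty$. Put $j=\lfloor cA/(2\alpha\log2)\rfloor$, and let $\Delta$ be the dyadic cube of side $2^{-j}$ containing $\theta$. Its entropy $H=jp\log2$ is of order $A$.

By Markov's inequality, the observation $\lambda s_A(\theta)+Z$ determines a list of $3^p$ cubes that misses $\Delta$ with probability at most $e^{-cA/2}$. By Fano's inequality, the conditional entropy of $\Delta$ given this observation is $O(1)$. Write $I_\Delta(\lambda)$ for the mutual information conditional on $\Delta$. The chain rule and (2.1) yield
$$I_\Delta(\lambda)\le\lambda^2A-H+O(1).$$
For any prior, the mutual information is a concave function of $\lambda^2$ that vanishes at zero (Guo, Shamai and Verdú, 2005). Therefore
$$
I(\lambda_*)\le H+I_\Delta(\lambda_*)\le H+\frac{\lambda_*^2}{\lambda^2}I_\Delta(\lambda)
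\le\lambda_*^2A-\Bigl(\frac{\lambda_*^2}{\lambda^2}-1\Bigr)H+O(1).
$$
This contradicts (3.1). ∎

The value $\lambda_*$ cannot be increased. Indeed, the orthogonal system has $K\le\Lambda e^{\lambda_*^2A}$ signals. For $\lambda>\lambda_*$, the bound (2.7) with $\lambda^2A$ in place of $A$ and a small $\varrho$ shows that its risk is still exponentially small.

## 4 Sources with a density

Now let $\pi$ be a distribution on $\mathbb R^p$, and constrain the energy only on average:
$$
\mathcal D(A)=\inf\Bigl\{R(s,\pi):\int\|s\|^2\,d\pi\le2A\Bigr\}.
$$

**Theorem 4.1.** *Suppose that $\pi$ has a Lebesgue density and finite moments of all orders. Then $A^{-1}\log\mathcal D(A)\to-\mathfrak e(\alpha/p)$. The limit is the same under the constraint (1.1).*

*Proof.* Write $\mathfrak e=\mathfrak e(\alpha/p)$, let $f$ be the density, and fix $\eta\in(0,1)$. Choose $T$ so that $\pi\{|\theta|\le T,\ f(\theta)\le T\}\ge1-\eta/4$. For any admissible $s$, Markov's inequality gives $\pi\{\|s\|^2\le2(1+\eta)A\}\ge\eta/2$.

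The intersection $S$ of these two sets has mass at least $\eta/4$. After rescaling, $\pi(\cdot\mid S)$ satisfies (M) with $d=p$ and with $\Lambda$ independent of $s$ and $A$. Since $R(s,\pi)\ge(\eta/4)\,R(s,\pi(\cdot\mid S))$, the bound (2.4) gives
$$\liminf A^{-1}\log\mathcal D(A)\ge-(1+\eta)\mathfrak e .$$

Conversely, take $T=e^{\eta A}$. Use the system of Theorem 2.2 on $[-T,T]^p$, and send the zero signal outside this cube. This system satisfies (1.1). For every $k>0$ its risk is at most
$$
(1+2^p)(2T)^\alpha e^{-\mathfrak eA}+2^\alpha T^{-k}\,\mathbf E|\theta|^{\alpha+k}.
$$
Take $k=\mathfrak e/\eta$, and let $A\to\infty$ and then $\eta\to0$. ∎

**Example 4.1 (Gaussian source).** Let $\theta$ be a block of $p\ge2$ independent Gaussian variables, sent with $A=pA_1$. The least mean square error is
$$
\exp\Bigl\{-\frac{2A_1}{(1+\sqrt{2/p})^2}+o(A_1)\Bigr\},\qquad A_1\to\infty .
$$
Shannon's limit for long blocks is $e^{-2A_1}$ per component. The factor $(1+\sqrt{2/p})^{-2}$ in the exponent is thus the exact cost of a finite block length.

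## 5 Lower bounds by attenuation of the signal

This section proves Theorem 2.1. Assume its hypotheses, fix $\lambda\in(0,1)$, and put $a=(1-\lambda)^2/\lambda^2$ and $I=I(\lambda)$. Under the measure $\mathbf Q$, let $\theta\sim\pi$ and $X=\lambda s(\theta)+Z$. Define
$$
\mathcal L(\theta,x)=\lambda\langle s(\theta),x\rangle-\frac{\lambda^2}2\|s(\theta)\|^2,
\qquad
W(x)=\int e^{\mathcal L(\theta,x)}\pi(d\theta),
$$
$$
\imath(\theta,x)=\mathcal L(\theta,x)-\log W(x).
$$
The posterior is $\Pi_x(d\theta)=e^{\imath(\theta,x)}\pi(d\theta)$, and $I=\mathbf E_{\mathbf Q}\,\imath(\theta,X)$. We abbreviate $s(\theta)$ to $s$.

**Lemma 5.1.** *The bound (2.1) holds. With $\delta=1/(1+CA^2)$,*
$$
\mathbf Q\bigl(\imath(\theta,X)\le I+1\bigr)\ge\delta,
\qquad
\mathbf Q\bigl(\imath(\theta,X)\ge I-1\bigr)\ge\delta .
$$

*Proof.* The law of $X$ has density $W$ with respect to the standard normal law. This gives
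$$\mathbf E_{\mathbf Q}W(X)^{-1}=1,\qquad \mathbf E_{\mathbf Q}e^{-\imath(\theta,X)}=1 .$$
By Jensen's inequality, $\mathbf E_{\mathbf Q}\log W(X)\ge0$ and $I\ge0$. Since $\mathcal L(\theta,X)=\lambda\langle s,Z\rangle+\lambda^2\|s\|^2/2$, we obtain (2.1).

The same two identities show that each of $-\imath(\theta,X)$ and $-\log W(X)$ exceeds $t$ with probability at most $e^{-t}$. Also $\imath(\theta,X)\le|\langle s,Z\rangle|+A-\log W(X)$. Hence the variance $\sigma^2$ of $\imath(\theta,X)$ is at most $CA^2$. By Cantelli's inequality, each of the two probabilities is at least $1/(1+\sigma^2)$. ∎

### 5.1 A local bound

Realize $Z$ as the endpoint of a standard Brownian motion $(Z_v)_{0\le v\le1}$ in $\mathbb R^n$. Put $X_v=\lambda vs+Z_v$, so that $X_1=X$.

Let $U$ be side information such that $(\theta,U)$ is independent of the Brownian motion. Write $\pi_u$ for the law of $\theta$ given $U=u$. Define $\imath_u$ in the same way as $\imath$, with $\pi_u$ in place of $\pi$. In the application, $\pi_u$ will be the prior conditioned on a ball.

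**Theorem 5.2.** *There are a random vector $\tilde Y$, which is a function of $U$ and the path $(X_v)$ only, and a random variable $\xi$ with*
$$\mathbf Q(\xi\le-t)\le e^{-t^2/(16A)},\qquad t>0,$$
*such that for every measurable $f\ge0$*
$$
\mathbf Ef(\theta,Y)=\mathbf E_{\mathbf Q}\Bigl[f(\theta,\tilde Y)\exp\bigl\{-a\,\imath_U(\theta,X)+\sqrt a\,\xi\bigr\}\Bigr].
\tag{5.1}
$$
*On the left, $\theta\sim\pi$ and $Y$ follows the model (1.1).*

*Proof.* Let
$$
e_v(\vartheta)=\exp\Bigl\{\lambda\langle s(\vartheta),X_v\rangle-\frac{\lambda^2v}2\|s(\vartheta)\|^2\Bigr\},
$$
$$
W_v=\int e_v\,d\pi_U,
\qquad
m_v=\frac1{W_v}\int s(\vartheta)e_v(\vartheta)\,\pi_U(d\vartheta).
$$
Thus $m_v$ is the posterior mean of the signal, and it depends only on $(U,X_v)$. Set
$$
\xi=\int_0^1\langle s-m_v,dZ_v\rangle,
\qquad
V=\int_0^1\|s-m_v\|^2dv .
$$
Since $V\le8A$, the exponential martingale inequality gives the tail bound for $\xi$.

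The signal is bounded, so Itô's formula applies and gives $dW_v=\lambda W_v\langle m_v,dX_v\rangle$. Hence
$$
\log W_1=\lambda\int_0^1\langle m_v,dX_v\rangle-\frac{\lambda^2}2\int_0^1\|m_v\|^2dv .
$$
Subtract this from $\mathcal L(\theta,X)$ and substitute $dX_v=\lambda s\,dv+dZ_v$. The result is
$$
\imath_U(\theta,X)=\lambda\xi+\frac{\lambda^2}2V .
\tag{5.2}
$$

Now consider the normalized exponential
$$
G=\exp\Bigl\{(1-\lambda)\xi-\frac{(1-\lambda)^2}2V\Bigr\}.
$$
Its integrand is bounded, so $\mathbf E_{\mathbf Q}[G\mid\theta,U]=1$. By Girsanov's theorem, under $G\,d\mathbf Q$ the process
$$Z'_v=Z_v-(1-\lambda)\int_0^v(s-m_w)\,dw$$
is a standard Brownian motion independent of $(\theta,U)$. The law of $\theta$ is unchanged. Define
$$
\tilde Y=X+(1-\lambda)\int_0^1m_v\,dv .
$$
Then $\tilde Y=s+Z'_1$, so $(\theta,\tilde Y)$ has the law of $(\theta,Y)$ under $G\,d\mathbf Q$. Finally, (5.2) gives
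$$
\log G=-a\,\imath_U(\theta,X)+(1-\lambda+a\lambda)\xi ,
$$
and $1-\lambda+a\lambda=(1-\lambda)/\lambda=\sqrt a$. This proves (5.1). ∎

### 5.2 A global bound by penalization

We now choose the side information so that an error remains likely while $\imath_U$ is reduced by the log-volume of a ball.

**Theorem 5.3.** *The bound (2.2) holds.*

*Proof.* Put $g=I+1$. The first step selects the radius.

**Lemma 5.4.** *There is a number $\varepsilon\in(0,1]$ such that $r=d\log(1/\varepsilon)\le g+C\log A$ and the following holds. Given $\theta$, let $U$ be uniform on $\mathcal B(\theta,2\varepsilon)$ and independent of the Brownian motion. Then every estimate $T$ based on $U$ and the path $(X_v)$ satisfies*
$$
\mathbf Q\Bigl(|T-\theta|\ge\varepsilon/2,\ \ \imath_U(\theta,X)\le g-r+C\log A\Bigr)\ge A^{-C}.
\tag{5.3}
$$

*Proof.* Let $\Pi^\circ_x$ be the restriction of $\Pi_x$ to the set $\{\theta:\imath(\theta,x)\le g\}$, without renormalization. Consider its local maxima
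$$
q_j(x)=\sup_{z\in\mathbb R^p}\Pi_x^\circ\bigl(\mathcal B(z,2^{-j})\bigr),\qquad j\ge0 .
$$
The balls are open, so rational centers suffice and $q_j$ is measurable.

The value $q_0(x)$ is the total mass of $\Pi^\circ_x$. By Lemma 5.1, $\mathbf E_{\mathbf Q}q_0(X)\ge\delta$, and therefore
$$\mathbf Q\bigl(q_0(X)\ge\delta/2\bigr)\ge\delta/2 .$$
Condition (M) gives $q_j\le\Lambda e^g2^{-jd}$. Let $J\ge1$ be the least integer with $\Lambda e^g2^{-Jd}<\delta/4$. Then
$$
(J-1)\,d\log2\le g+C\log A,\qquad J\le CA .
\tag{5.4}
$$

Put $\beta=\delta/(4J)$. For $x$ with $q_0(x)\ge\delta/2$, let $\tau$ maximize the penalized value $q_j(x)+\beta j$ over $0\le j\le J$. Comparison with $j=0$ gives $q_\tau(x)\ge\delta/4$, so $\tau<J$. Comparison with $j=\tau+1$ gives $q_{\tau+1}(x)\le q_\tau(x)-\beta$.

There are only $J$ possible values of $\tau$. Hence there is a nonrandom $j<J$ such that the set
$$
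\mathcal X=\{x:\ q_j(x)\ge\delta/4,\ \ q_{j+1}(x)\le q_j(x)-\beta\}
$$
satisfies $\mathbf Q(X\in\mathcal X)\ge\delta/(2J)$. Take $\varepsilon=2^{-j}$. The bound on $r$ follows from (5.4).

Next we integrate over the centers of the balls. For $x\in\mathcal X$, let
$$
\mathcal U(x)=\bigl\{u:\ \Pi_x^\circ(\mathcal B(u,2\varepsilon))\ge q_j(x)-\beta/2\bigr\}.
$$
Some ball $\mathcal B(z,\varepsilon)$ has $\Pi^\circ_x$-mass at least $q_j(x)-\beta/2$. It is contained in $\mathcal B(u,2\varepsilon)$ for every $u\in\mathcal B(z,\varepsilon)$. Thus $\mathcal U(x)$ has volume at least $(2\varepsilon)^p$.

The likelihood of the path $(X_v)$ depends only on its endpoint $X$. Given the path, the pair $(\theta,U)$ therefore has the law
$$
(4\varepsilon)^{-p}\,\mathbf 1\{\theta\in\mathcal B(u,2\varepsilon)\}\,\Pi_X(d\theta)\,du .
$$
Fix the path and the value $u$, and hence the value of $T$. If $X\in\mathcal X$ and $u\in\mathcal U(X)$, then
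$$
\Pi^\circ_X\bigl(\mathcal B(u,2\varepsilon)\setminus\mathcal B(T,\varepsilon/2)\bigr)\ge q_j(X)-\beta/2-q_{j+1}(X)\ge\beta/2 .
$$
It follows that the event
$$
F=\bigl\{X\in\mathcal X,\ \ U\in\mathcal U(X),\ \ \imath(\theta,X)\le g,\ \ |T-\theta|\ge\varepsilon/2\bigr\}
$$
has probability
$$
\mathbf Q(F)\ge\frac{\delta}{2J}\cdot2^{-p}\cdot\frac\beta2\ge A^{-C}.
$$

It remains to bound $\imath_U$ on $F$. Here $\pi_u$ is $\pi$ conditioned on $\mathcal B(u,2\varepsilon)$, so
$$
\imath_u(\theta,x)=\imath(\theta,x)+\log\pi\bigl(\mathcal B(u,2\varepsilon)\bigr)-\log\Pi_x\bigl(\mathcal B(u,2\varepsilon)\bigr).
$$
On $F$ the first term is at most $g$. By (M), the second is at most $\log(2^d\Lambda)-r$. The posterior mass in the third term is at least $\delta/4-\beta/2\ge\delta/8$. Hence $\imath_U(\theta,X)\le g-r+C\log A$ on $F$, and (5.3) follows. ∎

We return to the theorem. Let $\hat\theta$ be any estimate in the model (1.1). Take $\varepsilon$ and $U$ from Lemma 5.4, and $\tilde Y$ and $\xi$ from Theorem 5.2. Then $T=\hat\theta(\tilde Y)$ is an estimate to which the lemma applies.

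Choose $t=C\sqrt{A\log A}$ so large that $e^{-t^2/(16A)}$ is at most half of the right side of (5.3). With $\mathbf Q$-probability at least $A^{-C}$, the event in (5.3) occurs and $\xi>-t$. Apply (5.1) to $f(\theta,y)=|\hat\theta(y)-\theta|^\alpha$ and keep only this event. Since $\varepsilon^\alpha=e^{-\kappa r}$, we obtain
$$
\mathbf E|\hat\theta-\theta|^\alpha\ge\exp\bigl\{-\kappa r-a(g-r)-C\sqrt{A\log A}\bigr\}.
$$
The expression $\kappa r+a(g-r)$ is linear in $r$, and $0\le r\le g+C\log A$. It is therefore at most $\max\{\kappa,a\}\,g+C\log A$. As $g=I+1$, this proves (2.2). ∎

### 5.3 A bound from pairs of signals

The last step treats the opposite situation. If the information at half amplitude is large, then many different parameters can be confused with the true one.

**Theorem 5.5.** *The bound (2.3) holds.*

*Proof.* Take $\lambda=1/2$. Enlarge the space by a copy $\theta'\sim\pi$ independent of $(\theta,Z)$, and write $s'=s(\theta')$. Put
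$$
X=s/2+Z,\qquad X'=s'/2+Z,\qquad \bar Y=(s+s')/2+Z .
$$
Let $\varphi$ be the standard normal density on $\mathbb R^n$. We have $\bar Y=s/2+X'$, where $X'$ is independent of $\theta$ and has density $\varphi W$. Given $\theta$, the density of $\bar Y$ at its observed value is thus
$$
\varphi(X')W(X')=\varphi(Z)\,e^{-\imath(\theta',X')}.
$$
The density of the true observation $Y$ at the same point is $\varphi\bigl(Z+(s'-s)/2\bigr)$. Consequently, for every measurable $f\ge0$,
$$
\mathbf Ef(\theta,Y)=\mathbf E_{\mathbf Q}\Bigl[f(\theta,\bar Y)\exp\Bigl\{\imath(\theta',X')-\frac{\langle Z,s'-s\rangle}2-\frac{\|s'-s\|^2}8\Bigr\}\Bigr].
\tag{5.5}
$$

Consider the event
$$D=\{\imath(\theta,X)\ge I-1,\ \ \imath(\theta',X')\ge I-1\}.$$
Given $Z$, the pairs $(\theta,X)$ and $(\theta',X')$ are independent and identically distributed. Jensen's inequality and Lemma 5.1 therefore give $\mathbf Q(D)\ge\delta^2$. For the same reason,
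$$
\mathbf E_{\mathbf Q}\bigl[\langle s,s'\rangle\mathbf 1_D\bigr]
=\mathbf E_{\mathbf Q}\Bigl\|\mathbf E_{\mathbf Q}\bigl[s\,\mathbf 1\{\imath(\theta,X)\ge I-1\}\bigm|Z\bigr]\Bigr\|^2\ge0 .
$$
Let $h=\mathbf Q(D,\ \langle s,s'\rangle\ge-1)$. Since $\langle s,s'\rangle\le2A$, the last display implies $0\le2Ah-(\mathbf Q(D)-h)$. Hence
$$h\ge\delta^2/(2A+1)\ge A^{-C}.$$

By (M), we can choose $\varepsilon=A^{-C}$ with $\mathbf Q(|\theta-\theta'|<\varepsilon)\le h/4$. Given $(\theta,\theta')$, the variable $\langle Z,s'-s\rangle$ is centered normal with variance at most $8A$. We can thus choose $t=C\sqrt{A\log A}$ with $\mathbf Q(|\langle Z,s'-s\rangle|>t)\le h/4$. The event
$$
F=D\cap\bigl\{\langle s,s'\rangle\ge-1,\ \ |\theta-\theta'|\ge\varepsilon,\ \ |\langle Z,s'-s\rangle|\le t\bigr\}
$$
then has probability at least $h/2$.

Let $\hat\theta$ be any estimate. On $F$, the point $\hat\theta(\bar Y)$ is at distance at least $\varepsilon/2$ from one of $\theta,\theta'$. Exchanging $\theta$ and $\theta'$ preserves $\mathbf Q$, $F$ and $\bar Y$. Therefore
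$$
\mathbf Q\bigl(F,\ |\hat\theta(\bar Y)-\theta|\ge\varepsilon/2\bigr)\ge h/4 .
$$
On $F$ we also have $\|s'-s\|^2\le4A+2$. Now (5.5) gives
$$
\mathbf E|\hat\theta-\theta|^\alpha\ge\frac h4\Bigl(\frac\varepsilon2\Bigr)^\alpha\exp\Bigl\{I-1-\frac t2-\frac A2-\frac14\Bigr\}.
$$
This is (2.3), and the proof of Theorem 2.1 is complete. ∎
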